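# The size of chaos for mean-field Gibbs measures: a necessary and sufficient condition, and Coulomb gases in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ren and Wang proved that the $k$-particle marginals of a mean-field Gibbs measure have relative entropy $O(k^2/N^2)$, assuming log-Sobolev and transport inequalities. They asked for the sharp rate for Coulomb gases in dimension $d\ge2$. In a class containing all their examples, we show that their rate holds if and only if the mean-field measure is the unique and nondegenerate minimizer of the free energy. We also find the sharp rate for Riesz gases, for all $0<s<d$ and all temperatures. For $s\ge d/2$ the rate $k^2/N^2$ fails, and we obtain exact asymptotics uniformly in $k\le N$. For confined Coulomb gases with $d\ge5$ the rate is $kN^{-4/(d-2)}+k^2N^{-d/(d-2)}$.

## 1. Introduction

### 1.1 Setting

Consider the Gibbs measure proportional to $\exp\big(-\sum_iV(x_i)-\frac1N\sum_{i<j}W(x_i,x_j)\big)$. Let $\mu\propto e^{-V-W\mu}$ solve the mean-field equation, where $W\mu=\int W(\cdot,y)\mu(dy)$. The Gibbs measure equals

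$$P_N=Z_N^{-1}e^{-U_N}\mu^{\otimes N},\qquad U_N=\frac1N\sum_{i<j}K(x_i,x_j)+\frac1N\sum_ib(x_i).\tag{1}$$

Here $K(x,y)=W(x,y)-W\mu(x)-W\mu(y)+\mu(W\mu)$ and $b=-W\mu+\text{const}$. Including self-interactions, as in [RW], adds $\frac12W(x,x)$ to $b$.

We take (1) as the definition. Thus $(\mathcal X,\mu)$ is a standard Borel probability space, $K$ is symmetric, $\int K(\cdot,y)\mu(dy)=0$, and $\mu(b)=0$. Writing $P_{N,k}$ for the $k$-particle marginal, we study

$$h_k=H(P_{N,k}\,|\,\mu^{\otimes k})=kh_1+I_k,\qquad I_k=H(P_{N,k}\,|\,P_{N,1}^{\otimes k}).$$

Define the interaction operator and the free energy by

$$Tf=\int K(\cdot,y)f(y)\,\mu(dy),\qquad \mathcal F(\nu)=H(\nu|\mu)+\frac12\iint K\,d\nu^{\otimes2},$$

with $\mathcal F(\nu)=\infty$ if $H(\nu|\mu)=\infty$.

### 1.2 Previous results

**Regular interactions.** Ben Arous and Zeitouni [BZ] proved chaos for $k=o(N)$ at a unique nondegenerate minimizer. Lacker [L] proved the sharp bound $h_k=O(k^2/N^2)$ at high temperature.

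Ren and Wang [RW, Theorem 1] replaced high temperature by three assumptions:

- linear and nonlinear log-Sobolev inequalities;
- a transport inequality for the force, uniformly over the conditional laws of the particle system;
- a uniform second moment bound on the force.

Later work treats Rényi divergences [Z], non-pairwise interactions [AL] and the mean-field Ising model [JLT].

**Singular interactions.** For logarithmic kernels and Riesz kernels $|x|^{-s}$ with $s<d/2$, the quantities $Z_N$ and $h_N$ are bounded at all temperatures [DG, DGR, WZ]. Two-sided bounds on the size of chaos for these gases are announced in [DGR]. We claim no priority for that special case.

For $s\ge d/2$, which includes Coulomb gases with $d\ge4$, $Z_N$ diverges. On the torus at high temperature, Duerinckx and Jabin [DJ] proved $\log Z_N=O(N^{2-d/s})$, or $O(\log N)$ if $s=d/2$, and expected these bounds to be sharp. The lower bounds in [DGR] are of order $(\log N)^{2-d/s}$ and $\log\log N$ respectively. We know of no sharp local estimate in this range.

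### 1.3 Results

We use a growth condition, a stability condition and a condition on the minimizer.

**(A1)** There are a function $a\ge1$, a constant $c_0>0$ and a symmetric kernel $S\ge0$ such that $\bar\mu=e^{c_0a^2}\mu$ is finite, $|b|\le a^2$, and

$$-a(x)a(y)\le K(x,y)\le a(x)a(y)+S(x,y),\qquad \lim_{L\to\infty}\sup_x\int (S1_{S>L})(x,y)\,\bar\mu(dy)=0.$$

**(A2)** For some $p>1$ and all large $N$, $\int e^{-pU_N}d\mu^{\otimes N}\le e^{CN}$.

**(M)** $\mathcal F(\nu)>0=\mathcal F(\mu)$ for every $\nu\ne\mu$, and $1+T\ge c>0$ on $L^2(\mu)$.

Under (A1), $T$ is bounded on $L^2(\mu)$ by Schur's test. Since $-U_N\le(\frac12+\frac1N)\sum_i a(x_i)^2$, condition (A2) is automatic if $c_0>1/2$, and in particular if $a$ is bounded. If $T\ge0$, then (M) holds, because truncating $d\nu/d\mu$ gives $\mathcal F(\nu)\ge H(\nu|\mu)$.

The strength of the singularity is measured by

$$\eta=\eta_N=\frac1N+\sup_x\int\min\Big(\frac{S(x,y)^2}N,\,S(x,y)\Big)\bar\mu(dy),$$

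which tends to $0$ by (A1).

**Theorem 1.** Assume (A1), (A2) and (M). For all large $N$ and $1\le k\le N$,

$$h_k-h_{k-1}\le C\Big(\eta^2+\frac{k\eta}N\Big),\qquad\text{and hence}\qquad h_k\le C\Big(k\eta^2+\frac{k^2\eta}N\Big).$$

**Theorem 2.** Assume (A1), (A2) and $\sup_x\int S(x,y)^2\,\bar\mu(dy)<\infty$. Then (M) holds if and only if $h_k\le Ck^2/N^2$ for some $C$, all large $N$ and all $k\le N$. In that case, if $K\ne0$, also $h_k\ge ck^2/N^2$ for all large $N$ and $2\le k\le N$.

For the next result put $\chi(t)=e^{-t}-1+t$ and $\psi(t)=1-(1+t)e^{-t}$.

**Theorem 3.** Assume (A1) with constant $a$, $T\ge0$, and $N\eta\to\infty$. Let $\gamma(x)=N\int\chi(K(x,y)/N)\,\mu(dy)$. Then, uniformly in $k\le N$,

$$h_1=\frac12\big\|(1+T)^{-1}(\gamma-\mu(\gamma))\big\|_{L^2(\mu)}^2+o(\eta^2),$$

$$I_k=\binom k2\Big(\iint\psi(K/N)\,d\mu^{\otimes2}+o(\eta/N)\Big).$$

**Corollary 4 (Riesz gases).** Let $0<s<d$ and $\beta>0$. Let $W=\beta|x-y|^{-s}$ on $\mathbb R^d$, or let $W$ be the periodic Riesz kernel on $\mathbb T^d$ with the same singularity. Suppose that $\mu$ has a bounded density $m$.

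If $s<d/2$, then $h_k\asymp k^2/N^2$ for $2\le k\le N$.

If $s\ge d/2$, let $\alpha=d/s$, let $\kappa_d$ be the volume of the unit ball, and set

$$\varepsilon_N=\begin{cases}\kappa_d\,\Gamma(2-\alpha)\,(\beta/N)^\alpha,&s>d/2,\\ \kappa_d\,(\beta/N)^2\log N,&s=d/2,\end{cases}$$

$$B=\int m^2dx,\qquad A=\frac{\|(1+T)^{-1}(m-B)\|^2_{L^2(\mu)}}{2(\alpha-1)^2}.$$

Then, uniformly in $k\le N$,

$$h_1=(A+o(1))(N\varepsilon_N)^2,\qquad I_k=(B+o(1))\binom k2\varepsilon_N,\qquad \log Z_N\sim\frac{B\,N^2\varepsilon_N}{2(\alpha-1)}.$$

On $\mathbb R^d$ with finite $V$, the density $m$ is positive and nonconstant, so $A>0$. For confined Coulomb gases we obtain, for $2\le k\le N$,

$$h_k\asymp\begin{cases}k^2N^{-2},&d\le3,\\ (k\log^2N+k^2\log N)\,N^{-2},&d=4,\\ kN^{-4/(d-2)}+k^2N^{-d/(d-2)},&d\ge5.\end{cases}$$

The cases $d=1,2$ are treated in Section 7. The term linear in $k$ comes from a bias in the one-particle density. On the torus with $V=0$ we have $h_1=0$, so this term is absent.

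This answers the question on Coulomb equilibria in [RW]. It also confirms the orders expected in [DJ], at every temperature and with the exact constant.

Section 7 shows that Theorem 2 covers every application in [RW], as well as models where their nonlinear log-Sobolev inequality is false. The comparison has two limits. Our constants are not explicit, whereas theirs are. Also, their abstract theorem is stated without (A1) and (A2).

**Method.** Following [RW], we study the law of one particle given $k$ others. In place of their Fisher information estimate we use an exact linear equation for this law, equation (5) below. Its remainder is controlled by a martingale argument.

**Conventions.** Throughout, $N$ is large, null sets are ignored, and $\|\cdot\|_p$ is the norm of $L^p(\mu)$. Constants $C,c$ do not depend on $N$ or $k$. "Exponentially small" means at most $Ce^{-cN}$.

Let $(X_1,\dots,X_N)\sim P_N$, and let $E_k$ be conditional expectation given $X_1,\dots,X_k$. Put

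$$\phi_k=\frac1N\Big(b+\sum_{j\le k}K(\cdot,X_j)\Big),\qquad\phi=\phi_{N-1},\qquad\Lambda=\frac1N\sum_{j\le N}a(X_j)^2 .$$

## 2. Qualitative concentration

In Sections 2 and 3 we assume (A1), (A2) and (M).

**Lemma 5.**

1. There is $\Lambda_0$ such that $P_N(\Lambda>t)\le e^{-cNt}$ for $t\ge\Lambda_0$.
2. Events of exponentially small $\mu^{\otimes N}$-probability have exponentially small $P_N$-probability.
3. For each $\delta>0$, $P_N(\|\phi\|_1>\delta)$ is exponentially small.

*Proof.* Jensen's inequality gives $Z_N\ge1$. So $f_N=dP_N/d\mu^{\otimes N}$ has $L^p$ norm at most $e^{CN}$. Part 1 follows from Hölder's inequality and the bound $\mu^{\otimes N}(\Lambda>t)\le e^{-c_0Nt}\bar\mu(\mathcal X)^N$.

For part 2, it suffices to show for each $\epsilon>0$ that $\Omega_N=\{f_N>e^{\epsilon N},\ \Lambda\le\Lambda_0\}$ has exponentially small $P_N$-probability. We use the compactness argument of Messer and Spohn [MS].

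Suppose $P_N(\Omega_N)=e^{-o(N)}$ along a subsequence, and let $Q_N=P_N(\cdot\,|\,\Omega_N)$. This law is exchangeable, and

$$\epsilon N\le H(Q_N|\mu^{\otimes N})\le-E_{Q_N}U_N+o(N)\le CN.\tag{2}$$

The $n$-particle marginal of $Q_N$ has relative entropy at most $\frac nNH(Q_N|\mu^{\otimes N})\le Cn$. Along a further subsequence, all marginal densities therefore converge weakly in $L^1$. By de Finetti's theorem the limits are $\int\nu^{\otimes n}\pi(d\nu)$ for some probability measure $\pi$. Lower semicontinuity and the affinity of mean entropy [RR] give

$$\liminf\frac1NH(Q_N|\mu^{\otimes N})\ge\lim_n\frac1nH\Big(\int\nu^{\otimes n}d\pi\,\Big|\,\mu^{\otimes n}\Big)=\int H(\nu|\mu)\,d\pi .$$

Since $E_{Q_N}[a(X_1)^2a(X_2)^2]\le2\Lambda_0^2$, the negative part of $K(X_1,X_2)$ is uniformly integrable. Hence

$$\liminf\frac1NE_{Q_N}U_N\ge\frac12\int\Big(\iint K\,d\nu^{\otimes2}\Big)d\pi .$$

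By (2), $\int\mathcal F\,d\pi\le0$, so $\pi=\delta_\mu$. The last display then gives $\liminf N^{-1}E_{Q_N}U_N\ge0$, which contradicts (2).

For part 3, let $K_L=K1_{|K|\le L}$. By (A1), $\int|K-K_L|(x,y)\,\mu(dx)\le\epsilon_La(y)^2$, where $\epsilon_L\to0$ as $L\to\infty$. Therefore

$$\|\phi\|_1\le \frac CN+\epsilon_L(\Lambda+C)+\|\xi\|_1,\qquad \xi=\frac1N\sum_{j<N}\Big(K_L(\cdot,X_j)-\int K_L(\cdot,y)\mu(dy)\Big).$$

Hoeffding's inequality at each $x$ shows that $E_{\mu^{\otimes N}}\int(|\xi|-\delta/4)_+\,d\mu$ is exponentially small. Now take $L$ large and use Markov's inequality with parts 1 and 2. ∎

Define

$$\omega=e^{c_0a^2/8},\qquad\mu_i=\omega^i\mu,\qquad Y=e^{4\Lambda/c_0},\qquad Y_0=e^{4\Lambda_0/c_0}.$$

Note that $a\le C\omega$ and $\mu_8=\bar\mu$. By (A1), $\phi_k\ge-a\sqrt\Lambda-a^2/N$ and $\int|K(x,y)|\,\mu_6(dx)\le Ca(y)$. Thus

$$e^{-\phi_k}\le Y\omega,\qquad\mu_6(|\phi_k|)\le CY.\tag{3}$$

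By Lemma 5, $EY^4\le C$. So $E[Y^21_{\mathcal A}]$ is exponentially small whenever $P_N(\mathcal A)$ is. Since $\mu_3(|\phi|)^2\le CY\|\phi\|_1$, this applies, for each $\delta>0$, to the complement of

$$\mathcal G_\delta=\{Y\le Y_0,\ \mu_3(|\phi|)\le\delta\}.$$

## 3. Proof of Theorem 1

### 3.1 An equation for the conditional law

Given $X_1,\dots,X_{N-1}$, the particle $X_N$ has density $\rho=e^{-\phi}/\mu(e^{-\phi})$ with respect to $\mu$. Since $\mu(\phi)=0$, we have $\mu(e^{-\phi})=1+\mu(\chi(\phi))\ge1$. Consequently $\rho\le Y\omega$, and

$$u:=\rho-1=-\phi+r,\qquad r=\chi(\phi)-\rho\,\mu(\chi(\phi)).\tag{4}$$

For $0\le k\le N-1$ put

$$u_k=E_ku,\qquad v_k=Tu_k,\qquad\theta_k=\frac{N-1-k}N.$$

By exchangeability, each $X_j$ with $j>k$ has conditional law $(1+u_k)\mu$ given the first $k$ particles. Hence $E_kK(\cdot,X_j)=v_k$. Applying $E_k$ to (4) gives

$$(1+\theta_kT)u_k=-\phi_k+E_kr.\tag{5}$$

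Since $K$ need not be square integrable, we measure sizes with

$$\Phi(t)=\frac{t^2}{1+|t|}.$$

This function is even and convex. It lies between $\frac12\min(t^2,|t|)$ and $\min(t^2,|t|)$, and $\Phi(\lambda t)\le\max(\lambda,\lambda^2)\Phi(t)$ for $\lambda\ge0$. Also $0\le\chi(t)\le2\max(1,e^{-t})\Phi(t)$. With $\zeta=\mu_3(\Phi(\phi))$, we get from (3) and (4)

$$|r|\le C\omega\,(\Phi(\phi)+\zeta)\ \text{ on }\{Y\le Y_0\},\qquad\mu_1(|r|)\le CY\ \text{ always}.\tag{6}$$

The second bound uses $r=u+\phi$.

### 3.2 Two convex functionals

For a random function $f$ on $\mathcal X$ define

$$[f]_i=E\int\Phi(f)\,d\mu_i\quad(i=1,3),\qquad \langle f\rangle_k=E\int\Phi\big(E_k\Phi(f)\big)\,d\mu_3 .$$

The second functional will bound $E_kr$ in terms of $\phi$. Both have the form

$$\mathcal M(f)=E\int\Theta(E_k\Phi(f))\,d\mu_i,\qquad\Theta\in\{\mathrm{id},\Phi\},\quad i\in\{1,3\}.$$

Any such $\mathcal M$ is convex, is increasing in $|f|$, and vanishes at $0$. It satisfies $\mathcal M(f)\le E\mu_i(|f|)$, and $\mathcal M(\lambda f)\le\lambda^4\mathcal M(f)$ for $\lambda\ge1$. In particular $\mathcal M(f+g)\le8\mathcal M(f)+8\mathcal M(g)$. Jensen's inequality gives three further properties.

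- **(J1)** $\mathcal M(E_jf)\le\mathcal M(f)$ for $j\ge k$.
- **(J2)** If $Q\ge0$ is symmetric and $\sup_x\int Q(x,y)\mu_i(dy)\le\delta\le1$, then $\mathcal M\big(\int Q(\cdot,y)f(y)\mu_i(dy)\big)\le\delta\mathcal M(f)$.
- **(J3)** $\mathcal M\big(a\,\mu_i(|f|)\big)\le C\mathcal M(f)$.

For (J2), move $\Phi$ and then $\Theta$ inside the sub-probability integral, and use Fubini's theorem. The same argument proves (J3), because $\mu_i(a^4)<\infty$.

**Lemma 6.**

1. $\mathcal M(Tf)\le C\mathcal M(f)$.
2. If $\theta\in[0,1]$ and $g\in L^1(a\mu)$ almost surely, then $\mathcal M(g)\le C\mathcal M((1+\theta T)g)$.
3. If $i=3$, then $\mathcal M(Tr)\le\epsilon\mathcal M(\phi)+C_\epsilon e^{-c_\epsilon N}$ for every $\epsilon>0$.

*Proof.* For each $\delta>0$, (A1) provides a symmetric kernel $S_\delta\ge0$ with

$$|K(x,y)|\le C_\delta\,a(x)a(y)+S_\delta(x,y),\qquad\sup_x\int S_\delta(x,y)\,a(y)\,\mu_3(dy)\le\delta.\tag{7}$$

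In particular $T$ is bounded on $L^1(a\mu)$. Part 1 follows from (J2) and (J3).

For part 2, let $R$ be the operator with kernel $S_{1/2}$ with respect to $\mu$. It has norm at most $1/2$ on $L^1(\mu)$, and $Ra\le a/2$. If $f=(1+\theta T)g$, then $|g|\le|f|+Ca\,\mu(a|g|)+R|g|$. Iterating,

$$|g|\le\sum_{n\ge0}R^n|f|+Ca\,\mu(a|g|).\tag{8}$$

By (M), $(1+\theta T)^{-1}$ is bounded on $L^2(\mu)$, uniformly in $\theta\in[0,1]$. If $|f'|\le a$ and $g'=(1+\theta T)^{-1}f'$, then $\mu(a|g'|)\le C$ by Cauchy–Schwarz. Applying (8) to $g'$ shows that

$$|f'|\le a\quad\Longrightarrow\quad|(1+\theta T)^{-1}f'|\le Ca.\tag{9}$$

Take $f'=a\operatorname{sgn}g$. By the symmetry of $K$, $\mu(a|g|)=\mu(fg')\le C\mu(a|f|)$. So (J3) controls the last term of (8). For the series, write it as $\sum_n2^{-n-1}(2R)^n(2|f|)$ and use convexity and (J2).

For part 3, fix $\delta,\delta'\in(0,1)$. On $\mathcal G_{\delta'}$, (6) and (7) give

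$$|Tr|\le C\int S_\delta(\cdot,y)\,|\phi(y)|\,\mu_3(dy)+C_\delta\,a\zeta .$$

By (J2), the first term contributes at most $C\delta\mathcal M(\phi)$. On $\mathcal G_{\delta'}$ we also have $\Phi(a\zeta)\le a^2\zeta^2\le\delta'a^2\zeta$. Hence

$$\mathcal M(a\zeta1_{\mathcal G_{\delta'}})\le E\int\Theta\big(\delta'a^2\mu_3(E_k\Phi(\phi))\big)\,d\mu_3\le C\delta'\mathcal M(\phi).$$

Finally, by (6),

$$\mathcal M(1_{\mathcal G_{\delta'}^c}Tr)\le CE\big[1_{\mathcal G_{\delta'}^c}\,\mu(a|r|)\big]\le CE\big[Y1_{\mathcal G_{\delta'}^c}\big],$$

which is exponentially small. Choose first $\delta$ and then $\delta'$ small. ∎

### 3.3 Revealing the particles one at a time

For $k\le l\le N-1$ we have the Doob decomposition

$$\phi_l=\phi_k+D_{k,l}+\frac1N\sum_{j=k}^{l-1}v_j,\qquad D_{k,l}=\frac1N\sum_{j=k}^{l-1}\big(K(\cdot,X_{j+1})-v_j\big).\tag{10}$$

Split $K$ into $K'=K1_{S\le N}$ and $K''=K1_{S>N}$. By the definition of $\eta$,

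$$\int K'(x,y)^2\,\mu_1(dy)\le Ca(x)^2N\eta,\qquad\int|K''(x,y)|\,\mu_1(dy)\le Ca(x)\eta .$$

Recall that $1+u_j\le\omega E_jY$. Estimate the martingale generated by $K'$ in $L^2$ and the one generated by $K''$ in $L^1$. Since $\Phi(t+t')\le2t^2+2|t'|$, this gives

$$E_k\Phi(D_{k,l}(x))\le Ca(x)^2\,\frac{l-k}N\,\eta\,E_kY.\tag{11}$$

Now take $i=3$. Applying $T$ to (5) gives $(1+\theta_jT)v_j=-T\phi_j+E_jTr$. By Lemma 6 and (J1), $\mathcal M(v_j)\le C\mathcal M(\phi_j)+C\mathcal M(Tr)$ for $j\ge k$. Then (10) and convexity yield

$$\mathcal M(\phi_l)\le C\mathcal M(\phi_k)+C\mathcal M(D_{k,l})+\frac CN\sum_{j=k}^{l-1}\big(\mathcal M(\phi_j)+\mathcal M(Tr)\big).\tag{12}$$

All these quantities are finite by (3), (6) and (11). Apply the discrete Gronwall inequality, and then absorb $\mathcal M(Tr)$ using part 3 of Lemma 6. We obtain

$$\max_{k\le l<N}\mathcal M(\phi_l)\le C\mathcal M(\phi_k)+C\max_{k\le l<N}\mathcal M(D_{k,l})+Ce^{-cN}.\tag{13}$$

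We use (13) twice. First take $\mathcal M=[\cdot]_3$ and $k=0$. Since $[\phi_0]_3\le CN^{-2}$, (11) gives $[\phi_l]_3\le C\eta$ for all $l$, and hence $[Tr]_3\le C\eta$. Substituting back into (12),

$$[\phi_l]_3\le C(l+1)\eta/N.\tag{14}$$

Second, take $\mathcal M=\langle\cdot\rangle_k$. We have $\langle\phi_k\rangle_k\le[\phi_k]_3$, and $\langle D_{k,l}\rangle_k\le C\eta^2EY^2$ by (11). Hence

$$\langle\phi\rangle_k\le C\sigma_k^2,\qquad\sigma_k^2:=\eta^2+(k+1)\eta/N.$$

### 3.4 Conclusion

By (6), Jensen's inequality and the bound $\omega\Phi(\omega t)\le\omega^3\Phi(t)$,

$$[E_kr]_1\le C\langle\phi\rangle_k+CE[Y1_{Y>Y_0}]\le C\sigma_k^2 .$$

Equation (5), Lemma 6 and (14) now give $[u_k]_1\le C\sigma_k^2$.

Put $Y_k=E_kY$, so that $|u_k|\le\omega Y_k$. On $\{Y_k\le2Y_0\}$ we have $u_k^2\le C\omega\Phi(u_k)$. The complement contributes to $E\|u_k\|_2^2$ at most

$$CE[Y_k^21_{Y_k>2Y_0}]\le 4C\,E(Y-Y_0)_+^2,$$

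which is exponentially small. By the chain rule for entropy,

$$h_{k+1}-h_k=E\,H\big((1+u_k)\mu\,\big|\,\mu\big)\le E\|u_k\|_2^2\le C\sigma_k^2.\tag{15}$$

This proves Theorem 1. ∎

## 4. Proof of Theorem 2

Here $\eta\asymp1/N$, so (M) implies the upper bound by Theorem 1.

**Lower bound.** Assume (M) and $K\ne0$. Choose $g$ with $|g|\le1$, $\mu(g)=0$ and $Tg\ne0$. Put $\Sigma_k=\sum_{j\le k}g(X_j)$ and $w=E[g(X_1)u]$. Multiply (5) with $k=1$ by $g(X_1)$ and take expectations. By symmetry,

$$(1+\theta_1T)w=-\frac1N\big(Tg+T(gu_0)+b\,\mu(gu_0)\big)+\frac{E[\Sigma_{N-1}\,r]}{N-1}.$$

By (15), $\|u_0\|_2\to0$. By (6) and (14), $E\|r\|_1\le C/N$. For each $\delta>0$, Hoeffding's inequality and Lemma 5 show that $P_N(|\Sigma_{N-1}|>\delta N)$ is exponentially small.

So the right side equals $-Tg/N+o(1/N)$ in $L^1(\mu)$. It follows that $\mu(a|w|)\ge c/N$.

For $1\le k<N$, symmetry gives $E[\Sigma_ku_k]=kw$. Pinsker's inequality gives $E\Sigma_k^2\le k+k^2\sqrt{2h_2}\le Ck$. Since $\mu(e^{c_0a^2})<\infty$, the weighted Pinsker inequality [BV, Theorem 2.1] gives $\big(\int a\,d|\nu-\mu|\big)^2\le CH(\nu|\mu)$ for all $\nu$. Therefore

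$$\frac{c^2k^2}{N^2}\le E\Sigma_k^2\cdot E\big[\mu(a|u_k|)^2\big]\le Ck\,(h_{k+1}-h_k).$$

Divide by $k$ and sum to obtain the lower bound.

**Necessity of (M).** Suppose $h_k\le Ck^2/N^2$. The entropy inequality gives $E|b(X_1)|\le C$ and

$$-\frac1NEK(X_1,X_2)\le h_2+\iint\chi(K/N)\,d\mu^{\otimes2}\le\frac C{N^2}.$$

The last step uses $\chi(t)\le t^2\max(1,e^{-t})$, (A1) and the square integrability of $S$. Hence $\log Z_N=-EU_N-h_N\le C$. For $\mathcal F(\nu)<\infty$ we deduce

$$H(\nu^{\otimes N}|P_N)\le N\mathcal F(\nu)-\frac12\iint K\,d\nu^{\otimes2}+\nu(b)+C.\tag{16}$$

Recall that $Q(\mathcal A)\log(1/P(\mathcal A))\le H(Q|P)+\log2$. Applying this twice, with $h_N\le C$, shows that

$$H(\nu^{\otimes N}|P_N)\le L\ \text{ and }\ \nu^{\otimes N}(\mathcal A)\ge\tfrac12\quad\Longrightarrow\quad\mu^{\otimes N}(\mathcal A)\ge c_L>0.\tag{17}$$

If some $\nu\ne\mu$ had $\mathcal F(\nu)\le0$, then (16) and (17) would contradict the law of large numbers.

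Suppose next that $1+T$ has no positive lower bound. For each $j\ge4$, choose a bounded function $e$ with $\mu(e)=0$, $\|e\|_2=1$ and $\mu(e\,(1+T)e)\le j^{-2}$. Let $\nu=(1+je/\sqrt N)\mu$. Then $\lim_N N\mathcal F(\nu)\le1/2$. So for large $N$, the right side of (16) is bounded by a constant independent of $j$.

Let $\mathcal A=\{\sum_ie(x_i)>j\sqrt N/2\}$. Chebyshev's inequality gives $\nu^{\otimes N}(\mathcal A)\ge1/2$ for large $N$, and $\mu^{\otimes N}(\mathcal A)\le4/j^2$. For large $j$ this contradicts (17). ∎

## 5. Proof of Theorem 3

Now $a$ is constant and $T\ge0$, so (A2) and (M) hold. The weights $\omega$ and $Y$ are constants. We have $\phi_k\ge-C$, and $u$, $v_k$ and $\zeta$ are uniformly bounded. Moreover $1/N=o(\eta)$, and

$$\sup_x\int\Phi(K(x,y)/N)\,\mu(dy)\le C\eta/N.\tag{18}$$

For each $\delta>0$ we can split $K$ into symmetric kernels:

$$K=K^{(1)}+K^{(2)},\qquad|K^{(1)}|\le C_\delta,\qquad\sup_x\int|K^{(2)}(x,y)|\,\mu(dy)\le\delta.\tag{19}$$

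### 5.1 Variance bounds

The next lemma adapts Oppenheim's trickle-down argument [O]. See [AJKPV] for its use for spin systems.

**Lemma 7.** Let $g$ be bounded, and let $f$ be a bounded symmetric function of $X_1,\dots,X_{N-1}$. For large $N$ and $k<N$,

$$\operatorname{Var}\sum_{j\le k}g(X_j)\le2k\operatorname{Var}g(X_1),\qquad\operatorname{Var}(E_kf)\le\frac{4k}N\operatorname{Var}f .$$

*Proof.* We show by downward induction on $k\le N-2$ that, conditionally on the first $k$ particles, every square-integrable $g$ satisfies

$$\operatorname{Cov}_k\big(g(X_{k+1}),g(X_{k+2})\big)\le\lambda_k\operatorname{Var}_kg(X_{k+1}),\qquad\lambda_k=\frac1{N+2+k}.\tag{20}$$

For $k=N-2$, the conditional law of the last two particles is $z^{-1}e^{-K/N}\pi^{\otimes2}$, where $\pi\le C\mu$ is a probability measure. Jensen's inequality and $K\ge-C$ give $\int e^{-K(x,y)/N}\pi(dy)=1+O(1/N)$, uniformly in $x$. So $z=1+O(1/N)$, and each marginal is $(1+O(1/N))\pi$.

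We may assume $\pi(g)=0$. The covariance is then at most

$$z^{-1}\iint\big(-K/N+\chi(K/N)\big)\,g\otimes g\;d\pi^{\otimes2}\le\frac{C\eta}N\,\pi(g^2),$$

by $T\ge0$, (18) and Schur's test. Since $\eta\to0$, this proves (20) for $k=N-2$.

For the induction step, let $Pg(y)=E_k[g(X_{k+2})\mid X_{k+1}=y]$. This is a self-adjoint contraction on the mean-zero functions in $L^2((1+u_k)\mu)$. Conditioning on a third particle and using (20) at level $k+1$ gives the operator inequality

$$P\le P^2+\lambda_{k+1}(1-P^2).$$

So every point of the spectrum of $P$ either equals $1$ or is at most $\lambda_{k+1}/(1-\lambda_{k+1})=\lambda_k$.

If $1$ were in the spectrum, it would be isolated, hence an eigenvalue. An eigenfunction would satisfy $g(X_{k+1})=g(X_{k+2})$ almost surely. The pair law is equivalent to $\mu^{\otimes2}$, so $g$ would be constant, hence zero. This proves (20), and the first claim follows.

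For the second claim, condition on $X_1,\dots,X_j$ and write $E_{j+1}f-E_jf=g(X_{j+1})$. With $n=N-1-j$, symmetry and (20) give

$$n\operatorname{Var}_jg=\operatorname{Cov}_j\Big(f,\sum_{i=j+1}^{N-1}g(X_i)\Big)\le\big(2n\operatorname{Var}_jf\,\operatorname{Var}_jg\big)^{1/2}.$$

Thus $E(E_{j+1}f-E_jf)^2\le\frac2n\operatorname{Var}f$. If $k\le N/2$, sum over $j<k$. If $k>N/2$, the claim is trivial. ∎

### 5.2 Pointwise bounds

Write $\|f\|_*^2=\sup_xEf(x)^2$. We claim that

$$E\zeta^2=o(\eta),\qquad\|u\|_*^2\le C\eta,\qquad\|Tu\|_*^2=o(\eta),\qquad\sup_{x,l}E\Phi(\phi_l(x))\le C\eta.\tag{21}$$

The first bound holds because $E\zeta\le C\eta$ by (14), $\zeta$ is bounded, and $\zeta\le\delta$ on $\mathcal G_\delta$.

For $|g|\le1$, (4) gives

$$\mu(gu)=-\frac1N\sum_{j<N}Tg(X_j)+O(N^{-1}+\zeta).$$

The first term on the right has variance $O(1/N)$ by Lemma 7. Its mean is $O(\|u_0\|_2)=O(\eta)$ by (15). So $E[\mu(gu)^2]=o(\eta)$, uniformly in $g$. By (19), for every $\delta>0$,

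$$\|Tu\|_*\le\delta\|u\|_*+o(\sqrt\eta).$$

On the other hand, $u^2\le C\Phi(\phi)+C\zeta^2$. Since $v_j=E_jTu$, (10) and (11) give $E\Phi(\phi_l(x))\le C\eta+C\|Tu\|_*^2$. Taking $\delta$ small gives $\|u\|_*^2\le C\eta$. The other two bounds in (21) follow.

### 5.3 Expectations of functions of the field

For $G\in\{\chi,\psi\}$ we claim that, uniformly in $x$ and $k<N$,

$$EG(\phi_k(x))=k\int G(K(x,y)/N)\,\mu(dy)+o\big((k+1)\eta/N\big).\tag{22}$$

We have $G(0)=G'(0)=0$, and $G',G'',G'''$ are bounded on every half-line $[-C,\infty)$. For $t,z\ge-C$ it follows that $|G'(t)|\le C(|t|\wedge1)$ and

$$|G'(t+z)-G'(t)-G'(z)|\le C(|t|\wedge1)(|z|\wedge1).$$

Integrating in $z$,

$$|G(t+z)-G(t)-G'(t)z-G(z)|\le C(|t|\wedge1)\Phi(z).$$

Take $t=\phi_j(x)$ and $z=K(x,X_{j+1})/N$. Conditioning on the first $j$ particles and using (18) and (21), we get

$$E[G'(t)z]=\tfrac1NE[G'(t)v_j(x)]=o(\eta/N),\qquad E[(|t|\wedge1)\Phi(z)]\le C\eta^{3/2}/N.$$

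Also, $X_{j+1}$ has law $(1+u_0)\mu$, and $\|u_0\|_\infty\le\|u\|_*\to0$. Sum over $j<k$ and use $G(\phi_0)=O(N^{-2})$. This proves (22).

### 5.4 The one-particle marginal

By (21), $E[u\,\mu(\chi(\phi))]=o(\eta)$ uniformly in $x$. So (4) and (22) give $Er=\gamma-\mu(\gamma)+o(\eta)$ uniformly. Equation (5) with $k=0$, together with (9), yields

$$u_0=(1+T)^{-1}(\gamma-\mu(\gamma))+o(\eta)\quad\text{in }L^\infty(\mu).$$

In particular $\|u_0\|_\infty=O(\eta)$. Expanding $h_1=\int(1+u_0)\log(1+u_0)\,d\mu$ gives the first assertion of Theorem 3.

### 5.5 Correlations

Let $1\le k<N$. Write $f\approx f'$ if $E\|f-f'\|_2^2=o(k\eta/N)$ uniformly in $k$. Put

$$q=e^{-K/N}-1,\qquad\Sigma_k=\sum_{j\le k}q(\cdot,X_j),\qquad e_k=e^{-\phi_k}-1.$$

We show that $u_k-u_0\approx e_k$. By (18),

$$E_j\,q(\cdot,X_{j+1})=\frac{-v_j+O(\eta)}N,\qquad E_j\,q(\cdot,X_{j+1})^2\le\frac{C\eta}N.$$

With (21), the first formula gives $E\Sigma_k\approx0$. Next,

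$$e_k-\Sigma_k=e_0+\sum_{j<k}e_j\,q(\cdot,X_{j+1}),$$

where $e_0=O(1/N)$, $|e_j|\le C$ and $\|e_j\|_*^2\le C\eta$. The martingale part of the sum has second moment $O(k\eta^2/N)$. Its compensator has second moment $(k/N)^2o(\eta)$. Hence $e_k\approx\Sigma_k$.

Since $u=e_{N-1}+O(\zeta)$, the symmetric function $w=u-\Sigma_{N-1}$ satisfies $E\|w\|_2^2=o(\eta)$. Applying Lemma 7 at each $x$ gives

$$E_kw\approx Ew,\qquad E\|u_k-u_0\|_2^2\le Ck\eta/N.\tag{23}$$

Applying $E_k-E$ to $u=\Sigma_{N-1}+w$ gives

$$u_k-u_0=\Sigma_k-E\Sigma_k+\theta_k\int Nq(\cdot,y)(u_k-u_0)(y)\,\mu(dy)+E_kw-Ew .$$

By (18) and Schur's test, the operator with kernel $Nq$ equals $-T+O(\eta)$ on $L^2(\mu)$. So by (23),

$$(1+\theta_kT)(u_k-u_0)\approx\Sigma_k-E\Sigma_k .$$

By (19),

$$\|Tq(\cdot,y)\|_2\le\delta\|q(\cdot,y)\|_2+C_\delta\|q(\cdot,y)\|_1\le C\delta\sqrt{\eta/N}+C_\delta/N.$$

Lemma 7 therefore gives $T(\Sigma_k-E\Sigma_k)\approx0$. Since $1+\theta_kT\ge1$, we conclude that $u_k-u_0\approx\Sigma_k-E\Sigma_k\approx e_k$.

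Let $z_k=(u_k-u_0)/(1+u_0)$, so that $z_k\approx e_k$ too. Let $\Psi(z)=(1+z)\log(1+z)-z$. The chain rule gives

$$I_{k+1}-I_k=E\int(1+u_0)\Psi(z_k)\,d\mu .$$

For $z,z'\in[-1,C]$ and every $\delta>0$,

$$|\Psi(z)-\Psi(z')|\le\delta(z^2+z'^2)+C_\delta(z-z')^2 .$$

If $z,z'\ge-1/2$, this follows from $|\Psi'(z)|\le C|z|$. Otherwise $z^2+z'^2\ge1/4$, and it follows from uniform continuity.

Since $\Psi(e_k)=\psi(\phi_k)$, (22) and (23) give

$$I_{k+1}-I_k=k\iint\psi(K/N)\,d\mu^{\otimes2}+o(k\eta/N).$$

Summing over $k$ proves Theorem 3. ∎

## 6. Proof of Corollary 4

Let $S=\beta|x-y|^{-s}1_{|x-y|\le1/4}$. Both $K-S$ and $b$ are bounded, so (A1) holds with constant $a$. Riesz kernels are of positive type, so $T\ge0$. If $s<d/2$, Theorem 2 applies.

Let $s\ge d/2$ and $G\in\{\chi,\psi\}$. Then $|G(K/N)-G(S/N)|\le C(1+S)/N^2$, and the integral of this error in $y$ is $o(\varepsilon_N)$. The layer-cake formula gives

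$$\int_{|z|\le1/4}G\Big(\frac{\beta}{N|z|^s}\Big)dz=\kappa_d\int_0^\infty G'(t)\min\Big(\Big(\frac\beta{Nt}\Big)^\alpha,4^{-d}\Big)dt .$$

Here $\psi'(t)=te^{-t}$ and $\chi'(t)=1-e^{-t}$. So the integral is asymptotic to $\varepsilon_N$ for $G=\psi$, and to $\varepsilon_N/(\alpha-1)$ for $G=\chi$.

Only $O(N^{-2})$ of this mass lies outside any fixed ball around $0$. After normalization these kernels are therefore approximate identities. Since $m\in L^2(dx)\cap L^\infty$,

$$\frac1{\varepsilon_N}\iint\psi(K/N)\,d\mu^{\otimes2}\to B,\qquad\frac{\gamma}{N\varepsilon_N}\to\frac m{\alpha-1}\ \text{ in }L^2(\mu).$$

The same computation and (18) give $\eta\asymp N\varepsilon_N$, so $N\eta\to\infty$. Theorem 3 now gives the asymptotics of $h_1$ and $I_k$.

For the partition function, let $\ell(t)=\log\int e^{-tU_N}d\mu^{\otimes N}$. This function is convex and nonnegative, and $\ell(0)=0$. For each fixed $t>0$, the results above apply to $(tK,tb)$. The total entropy of that model is

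$$h_N(t)=t\ell'(t)-\ell(t)\sim\tfrac12Bt^\alpha N^2\varepsilon_N,$$

and it is increasing in $t$. Since $(\ell(t)/t)'=h_N(t)/t^2$, dominated convergence gives, for fixed $t\in(0,1)$,

$$\ell(1)-\frac{\ell(t)}t\sim\frac{B(1-t^{\alpha-1})}{2(\alpha-1)}\,N^2\varepsilon_N .$$

It remains to bound $\ell(t)/t$. In the model with parameter $t$, we have $\iint K\,dP_{N,1}^{\otimes2}\ge0$. So the entropy inequality gives

$$-\frac tNEK(X_1,X_2)\le I_2+\iint\chi(tK/N)\,dP_{N,1}^{\otimes2}\sim\frac{\alpha B}{\alpha-1}\,t^\alpha\varepsilon_N .$$

Hence

$$0\le\frac{\ell(t)}t\le\ell'(t)=-EU_N\le\Big(\frac{\alpha B\,t^{\alpha-1}}{2(\alpha-1)}+o(1)\Big)N^2\varepsilon_N .$$

Let $N\to\infty$ and then $t\to0$. ∎

## 7. Further examples

**Logarithmic gases and one-dimensional Coulomb gases.** Suppose, for instance, that $\mu$ has density at most $Ce^{-c|x|^2}$ on $\mathbb R^d$.

- For $W=-\beta\log|x-y|$, take $a=C\log(e+|x|)$ and $S=\beta\log_+(1/|x-y|)$.
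- For $W=-\beta|x-y|$, take $a=C(1+|x|)^{1/2}$ and $S=0$.

In both cases $c_0$ is arbitrary and $T\ge0$. Theorem 2 gives $h_k\asymp k^2/N^2$ for $k\ge2$, at every temperature.

**The examples of [RW, Propositions 5 and 6].** There $\mu$ satisfies a log-Sobolev inequality with some constant $\rho_0$. So $\mu(e^{\lambda|x|^2})<\infty$ for $\lambda<\rho_0/2$. Also $b=\frac12K(x,x)+\text{const}$, and we take $S=0$.

For bounded forces, (A1) holds with $a=C(1+|x|)^{1/2}$ and arbitrary $c_0$, so (A2) is automatic. In the other cases $\nabla^2_{1,2}W$ is bounded, and (A1) holds with $a=C(1+|x|)$. Condition (A2) is checked as follows.

- *Flat semi-convex case.* Positivity of $W_\pm$ gives $-U_N\le C+\frac12L_W^-\sum_i\int|x_i-y|^2\mu(dy)$, and $L_W^-<\rho_0/2$ by assumption.
- *Displacement convex case.* Here $W$ is bounded below, so $-U_N\le CN+\sum_iW\mu(x_i)$. Moreover $\int e^{-V+(p-1)W\mu}dx<\infty$ for $p$ close to $1$.
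- *Quartic Curie–Weiss model.* Here $c_0$ is arbitrary.

**A model outside [RW].** The nonlinear log-Sobolev inequality forbids a second solution of the mean-field equation. Condition (M) allows one.

Take the quartic Curie–Weiss model with $J>J_{\rm c}$, and add a small external field $Jh>0$. The mean-field equation for the magnetization is $x=f(x+h)$. As in the proof of [RW, Proposition 6], $f$ is odd, increasing, and concave on $(0,\infty)$. It is sublinear, and $f'(0)=J/J_{\rm c}>1$. For small $h$ the equation therefore has negative solutions as well as a positive one.

By reflection, every global minimizer has $x>0$. By concavity, the positive solution is unique and satisfies $f'(x+h)<1$, which is the nondegeneracy condition. So (M) holds and $h_k\asymp k^2/N^2$ for $k\ge2$, although the hypotheses of [RW, Theorem 1] fail.
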